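# The Einstein Equations with a Dynamical Metric at Anti-de Sitter Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compère and Marolf proposed boundary conditions for asymptotically anti-de Sitter spacetimes under which the boundary metric is an unknown. This metric solves gravitational equations whose source is the holographic stress tensor. We prove that the resulting initial boundary value problem for the four-dimensional vacuum Einstein equations is locally well posed in $C^\infty$, without symmetry or smallness assumptions. The Newton constant of the boundary may have either sign, and its cosmological constant and Chern–Simons coupling are arbitrary. The natural energy is in general indefinite. The main step is an estimate of the boundary curvature by an arbitrarily small multiple of the bulk energy norm, up to terms integrated in time.

*Key words:* anti-de Sitter spacetime, initial boundary value problem, holographic semiclassical gravity, conformal field equations, dynamical boundary conditions, indefinite energy.

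## 1. Introduction

**1.** An asymptotically anti-de Sitter solution of
$$\operatorname{Ric}(\tilde g)=-3\tilde g \tag{1.1}$$
has a timelike boundary $\Gamma$ at infinity, so its evolution depends on a boundary condition. In four dimensions the metric has near $\Gamma$ the expansion [1]
$$\tilde g=z^{-2}(dz^2+h+z^2h_2+z^3h_3+\dots).$$
The tensor $T=\frac32h_3$ is trace-free and divergence-free. In the AdS/CFT correspondence it is, in suitable units, the expected stress tensor of a quantum field on $(\Gamma,h)$ [2].

Compère and Marolf [3] proposed to couple this field to gravity on $\Gamma$; see also [4]. A boundary action with Einstein–Hilbert, cosmological and Chern–Simons terms gives the condition
$$T+\mu\,C(h)=\kappa\big(\operatorname{Ric}(h)-\tfrac12R(h)h+\lambda h\big). \tag{1.2}$$
Here $C(h)$ is the Cotton–York tensor, and $\kappa$ is the ratio of the bulk Newton constant to the boundary one. For $\mu=0$, (1.2) is the holographic semiclassical Einstein equation. For $\kappa\ne0$ it is equivalent to
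$$T+\mu\,C(h)=\kappa\operatorname{Ric}^\circ(h),\qquad R(h)=6\lambda, \tag{1.3}$$
where $\circ$ denotes the trace-free part. We consider (1.3) for all real $\kappa,\mu,\lambda$. When $\kappa=0$, the second equation only restricts the choice of $h$ in its conformal class.

**2.** Friedrich [5] proved local existence for (1.1) with a prescribed conformal class of $h$, and with a family of gauge-dependent dissipative conditions. Enciso and Kamran [6] treated a prescribed conformal class in higher dimensions. Souêtre [7] proved existence and uniqueness for $T+\mu C=0$, which is the case $\kappa=0$; these conditions are studied further by Wald and Wang [8]. None of these results involves the scale of $h$.

For $\kappa\neq0$, conditions of type (1.2) have been studied in various dimensions by linearization [3,9], for homogeneous cosmologies [10], and numerically [11]. Linear scalar analogues are the Wentzell conditions of [12,13]. To our knowledge, no existence or uniqueness theorem was available for the nonlinear problem without symmetry.

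**3.** For $\kappa\ne0$ the boundary curvature $F$ obeys its own hyperbolic equation, driven by the boundary value of the bulk curvature $\psi$. The energy has the form $\|\psi\|^2-\kappa b\|F\|^2$ with $b\ne0$, so for one sign of $\kappa$ it has infinitely many negative squares. Growing modes do occur for a positive Newton constant. Take $\mu=\lambda=0$, $\kappa>0$ and the Poincaré half-space. A constant trace-free tensor in the spatial boundary directions, multiplied by $(1+\kappa z)e^{\kappa(t-z)}$, is then a perturbation of $z^2\tilde g$ solving the linearized problem.

If a conserved form has finitely many negative squares, the evolution can be bounded by splitting off a negative subspace that is invariant up to a bounded operator; see [14, Lemma 4.2]. We use a version of this technique for infinitely many negative squares. From $F$ we subtract an average of $\psi$ over a boundary layer whose width is $|\xi|^{-2/3}$ at tangential frequency $\xi$. The difference satisfies an equation that no longer contains the boundary value of $\psi$.

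We work in Friedrich's conformal Gauss gauge [5], but enlarge the Bianchi system to a Dirac system. Its boundary is non-characteristic and its spatial part is elliptic, which prevents a loss of derivatives on $\Gamma$. The constraints then satisfy another problem of the same type.

**4.** The results are stated in Section 2. They are local in time and concern four bulk dimensions only. Section 3 treats the linear problem, Section 4 the reduced system and its constraints, and Section 5 the gauge and the proofs of the theorems.

## 2. Formulation of results

### 2.1. Solutions and initial data

Let $S$ be a compact oriented three-manifold with boundary $\Sigma\neq\emptyset$. Put $M=[0,t_*]\times S$ and $\Gamma=[0,t_*]\times\Sigma$, and identify $S$ with $\{t=0\}$. Smoothness is always meant up to the boundary. A field is called *flat* if it is smooth and vanishes to infinite order at $t=0$.

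Consider smooth triples $(g,\Theta,h)$ with the following properties. The metric $g$ is Lorentzian on $M$, with $S$ spacelike and $\Gamma$ timelike. The function $\Theta$ is positive off $\Gamma$ and has a simple zero on $\Gamma$. The metric $h$ is conformal to $g|_\Gamma$. We write $\tilde g=\Theta^{-2}g$.

**Definition 2.1.** The triple is a *solution* if (1.1) and (1.3) hold. It is a *formal solution* if $\Theta^2(\operatorname{Ric}(\tilde g)+3\tilde g)$ is flat and (1.3) holds as an identity of Taylor series at $t=0$.

The Taylor series of $T$ is defined by (2.4) below.

**Definition 2.2.** The *initial data* of a triple are $(\gamma,k,h_\Sigma,H)$. Here $\gamma,k$ are the fundamental forms of $S\setminus\Sigma$ for $\tilde g$, and $h_\Sigma,H$ are the metric and mean curvature of $\Sigma$ in $(\Gamma,h)$. Data are *admissible* if they are induced by a formal solution.

Admissibility consists of the constraint equations together with the regularity and corner conditions of all orders on $\Sigma$. It is necessary for the existence of a smooth solution.

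**Theorem 1.** *Let $\kappa,\mu,\lambda\in\mathbb R$. All admissible data are the initial data of a solution, for some $t_*>0$.*

**Theorem 2.** *Let two solutions have the same initial data. Then there is a smooth diffeomorphism between neighbourhoods of $S$, equal to the identity on $S$, which carries $(\tilde g_1,h_1)$ to $(\tilde g_2,h_2)$.*

**Theorem 3.** *Let $(\kappa_n,\mu_n,\lambda_n)\to(\kappa,\mu,\lambda)$, and let formal solutions with these parameters converge in $C^\infty$ to a formal solution. Then, for large $n$, solutions with the corresponding data can be chosen on a common $M$ so that they converge in $C^\infty$ to a solution with the limiting data.*

**Corollary.** *Let $\kappa\ne0$, and let $(\gamma,k)$ solve the vacuum constraints. Suppose that near each component of $\Sigma$ these data are those of a static slice of the Schwarzschild–anti-de Sitter metric with mass parameter $m$, compactified by $1/r$. Let $a>0$ and $\dot a$ satisfy*
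$$\kappa(\dot a^2+1-\lambda a^2)=2m/a .$$
*Then $(\gamma,k,a^2g_{S^2},2\dot a/a)$ are the data of a locally unique solution.*

Large families of such $(\gamma,k)$ without symmetry are constructed in [15].

### 2.2. The reduced system

The indices $a,b,c,d$ run from 0 to 3 and $i,j,k,l$ from 0 to 2. They are moved with $\eta=\operatorname{diag}(-1,1,1,1)$.

We write the conformal field equations [5] in terms of the Cartan, or tractor, connection [16]. A coframe $\theta^a$, with dual frame $e_a$, and one-forms $\omega_{ab}=-\omega_{ba}$, $f$, $L_a$ define a connection on columns $X=(X^+,X_a,X^-)$:
$$\begin{aligned}
DX^+&=dX^++fX^+-\theta^aX_a,\\
DX_a&=dX_a+\omega_a{}^bX_b+L_aX^++\theta_aX^-,\\
DX^-&=dX^--fX^--L^aX_a .
\end{aligned}\tag{2.1}$$
It preserves $|X|^2=2X^+X^-+X^aX_a$. Its curvature $\mathcal R$ is the same matrix with $(\theta^a,\omega_{ab},f,L_a)$ replaced by $(\Omega^a,\Omega_{ab},\Omega,Y_a)$, where
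$$\begin{aligned}
\Omega^a&=d\theta^a+\omega^a{}_b\wedge\theta^b+f\wedge\theta^a,&
\Omega_{ab}&=d\omega_{ab}+\omega_a{}^c\wedge\omega_{cb}-L_a\wedge\theta_b-\theta_a\wedge L_b,\\
\Omega&=df-\theta^a\wedge L_a,&
Y_a&=dL_a+\omega_a{}^b\wedge L_b-f\wedge L_a .
\end{aligned}$$

The gauge group $\mathcal G$ consists of isometries of $|X|^2$. It is generated by proper orthochronous Lorentz transformations, dilations $X^\pm\mapsto\rho^{\pm1}X^\pm$, and shifts $X_a\mapsto X_a+\Upsilon_aX^+$ that fix $X^+$. A dilation multiplies $\theta^a$ by $\rho$. A shift fixes $\theta^a$ and gives
$$\omega_{ab}\mapsto\omega_{ab}+\theta_a\Upsilon_b-\theta_b\Upsilon_a,\qquad f\mapsto f+\Upsilon_a\theta^a,\qquad L_a\mapsto L_a-d\Upsilon_a+\dots, \tag{2.2}$$
where the omitted terms vanish at zeros of $\Upsilon$. A field of weight $n$ is multiplied by $\rho^n$ under dilations and is fixed by shifts. On such fields we put $\nabla=d+\omega+nf=\theta^a\nabla_a$.

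Let $I=(\Theta,\Theta_a,\Theta^-)$. Let $W_{abcd}$ have weight $-3$ and the algebraic symmetries of a Weyl tensor, and put $W_{ab}=\frac12W_{abcd}\theta^c\wedge\theta^d$. For $g=\eta_{ab}\theta^a\theta^b$, equation (1.1) is equivalent to the gauge-invariant system
$$\mathcal R=\mathcal W:=(0,\ \Theta W_{ab},\ 0,\ -W_{ab}\Theta^b),\qquad DI=0,\qquad|I|^2=1. \tag{2.3}$$
Indeed, in a gauge with $f=0$ the first equation makes $\omega$, $L$, $\Theta W$ the Levi-Civita connection, Schouten tensor and Weyl tensor of $g$. Off $\Gamma$ there is a gauge with $I=(1,0,\frac12)$, and in it $DI=0$ reads $f=0$, $L_a=-\frac12\theta_a$. This is (1.1). Conversely, (1.1) gives a parallel $I$, which is smooth because it is built from two derivatives of $\Theta$. From $\mathcal RI=0$ we get $\Omega_{ab}\Theta^b=-\Theta Y_a$. A four-dimensional Weyl tensor annihilating a non-null vector is zero, so $\Omega_{ab}=\Theta W_{ab}$ with smooth $W$.

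We use gauges with $I=(0,\delta^3_a,0)$ on $\Gamma$. Then $DI=0$ shows that $\theta^3,\omega_{i3},L_3$ pull back to zero on $\Gamma$. Thus $(\theta^i,\omega_{ij},f,L_i)$ is a three-dimensional connection of type (2.1), with curvature $(0,0,0,-W_{i3})$. Put
$$T_{ij}=-W_{i3j3},\qquad C_{il}=-\tfrac12\epsilon_l{}^{jk}W_{i3jk}. \tag{2.4}$$
When $g|_\Gamma=h$, these are the tensors in (1.3).

The metric $h=\phi^{-2}g|_\Gamma$ is described by a column $\Phi=(\phi,\phi_i,\phi^-)$ with $\phi>0$ and a symmetric trace-free $P_{ij}$ of weight $-3$, subject to
$$D\Phi=\Pi:=(0,\ \phi^2P_{ij}\theta^j,\ -\phi\phi^iP_{ij}\theta^j),\qquad|\Phi|^2=-\lambda . \tag{2.5}$$
The shift $\Upsilon_i=-\phi_i/\phi$, followed by the dilation $\rho=1/\phi$, takes $\Phi$ to $(1,0,-\lambda/2)$. We call the result the *$h$-gauge*, and we write $\hat\nabla$ for the derivative obtained after this shift. In the $h$-gauge (2.5) reads
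$$f=0,\qquad L_i=\tfrac\lambda2\theta_i+P_{ij}\theta^j.$$
Given (2.3), this says precisely that $R(h)=6\lambda$ and $\operatorname{Ric}^\circ(h)=P$. It also implies, in the same gauge,
$$\nabla P_{ij}\wedge\theta^j+W_{i3}=0. \tag{2.6}$$

We now pass to spinors [17]. Put
$$\sigma^0=1,\quad\sigma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma^2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\sigma^3=\mathrm iJ,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $\mathbb S=\mathbb C^2$ be the spin representation for which $\sigma^a\nabla_a$ is covariant, and let $\mathbb S^n$ be its symmetric powers. The stabilizer of $e_3$ acts on $\mathbb S$ by real matrices. The real matrices $\gamma^i=J\sigma^i$ satisfy $\gamma^i\gamma^j+\gamma^j\gamma^i=2\eta^{ij}$. On $\Gamma$ put $\eth=\gamma^i\nabla_i$ and $\hat\eth=\gamma^i\hat\nabla_i$. Matrices act on the first factor of a tensor product. The contraction $\operatorname{tr}:\mathbb S\otimes\mathbb S^3\to\mathbb S^2$ has kernel $\mathbb S^4$.

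Weyl tensors $W$ correspond to spinors $\Psi\in\mathbb S^4$, and symmetric trace-free tensors on $\Gamma$ to real elements of $\mathbb S^4$. Up to signs, (2.4) are the electric and magnetic parts of $W$. By Schur's lemma, $T+\mathrm i\varsigma C$ is a constant multiple of $\Psi$ for one sign $\varsigma=\pm1$. We normalize $\Psi=(1-\mathrm i\varsigma\mu)(T+\mathrm i\varsigma C)$. Then the first equation of (1.3) is $\operatorname{Re}\Psi=\kappa P$, and
$$(1+\mu^2)C=\mu\operatorname{Re}\Psi+\varsigma\operatorname{Im}\Psi .$$
The $\mathbb S^4$ and $\mathbb S^2$ parts of $\eth P$ are nonzero constant multiples of the symmetrized curl and the divergence of $P$. Hence, when $\operatorname{Re}\Psi=\kappa P$, equation (2.6) takes the form
$$c_1\phi\,\hat\eth P-\operatorname{Im}\Psi-c_2P=0. \tag{2.7}$$
Here $c_1$ is a fixed nonzero real multiple of $1+\mu^2$, and $c_2=\varsigma\mu\kappa$. The left sides of (2.6) and (2.7) are linear functions of each other.

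A *Gauss gauge* is one in which
$$\theta^a(\partial_t)=\delta_0^a,\qquad\omega_{ab}(\partial_t)=f(\partial_t)=L_a(\partial_t)=0,\qquad I|_\Gamma=(0,\delta_a^3,0).$$
Local gauges are glued by $t$-independent rotations of $e_1,e_2,e_3$ which fix $e_3$ near $\Gamma$. The equation $D_{\partial_t}I=0$ says that $\partial_t\Theta=\Theta_0$, $\partial_t\Theta_0=\Theta^-$, and that the other components are constant in $t$. So $I$ is an explicit polynomial in $t$, which we regard as given.

The unknowns of the reduced system are the connection in a Gauss gauge, a field $\psi\in\mathbb S\otimes\mathbb S^3$ on $M$, the column $\Phi$, and a real field $F\in\mathbb S\otimes\mathbb S^3$ on $\Gamma$. Both $\psi$ and $F$ have weight $-3$. Their totally symmetric parts $\Psi$ and $P$ define $\mathcal W$ and $\Pi$. With $\iota$ the contraction with $\partial_t$, the system is
$$\begin{gathered}
\iota(\mathcal R-\mathcal W)=0,\qquad\sigma^a\nabla_a\psi=0\quad\text{in }M,\\
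\iota(D\Phi-\Pi)=0,\qquad c_1\phi\,\hat\eth F=\operatorname{Im}\psi+c_2F,\qquad\operatorname{Re}\psi=\kappa F\quad\text{on }\Gamma.
\end{gathered}\tag{2.8}$$
The first equation in each line is an ordinary differential equation in $t$. The theorems follow from three lemmas.

**Lemma 2.1.** *After a diffeomorphism fixing $S$, a solution has a Gauss gauge near $S$. In it (2.3), (2.5) and (2.8) hold with $\psi=\Psi$, $F=P$. A formal solution gives in the same way formal power series in $t$ satisfying these equations. For two solutions with the same data, the gauges can be chosen so that $I$ and all unknowns agree at $t=0$.*

**Lemma 2.2.** *The series of Lemma 2.1 are the Taylor series of a smooth solution of (2.8), for some $t_*>0$. For small $t_*$ it is the only smooth solution with its values at $t=0$.*

**Lemma 2.3.** *This solution satisfies $\psi=\Psi$, $F=P$, (2.3) and (2.5).*

## 3. The linear problem

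Call a frame *regular* if $e_0=\partial_t$, the slices $t=\text{const}$ are spacelike for the metric making $e_a$ orthonormal, and along $\Gamma$ the vectors $e_i$ are tangent and $e_3$ points inward. Fields take values in the bundle with fibre $\mathbb S\otimes\mathbb S^3$ or $\mathbb S\otimes\bar{\mathbb S}\otimes\mathbb S^2$. They are differentiated with a fixed $t$-independent rotation connection which preserves $e_3$ near $\Gamma$. Near $\Gamma$ this connection is real and commutes with $J$.

Write $\psi=E+\mathrm iB$ near $\Gamma$, and put $\mathcal L=\sigma^ae_a$ and $\mathcal D=\sigma^ie_i|_\Gamma$. For a smooth regular frame, a smooth real function $b$ without zeros, and $\varepsilon\ge0$, consider
$$\mathcal L\psi=q\ \text{ in }M,\qquad b\,\mathcal DF+JB=r,\quad E-\kappa F=\varepsilon JB\ \text{ on }\Gamma. \tag{3.1}$$

We denote by $\|\cdot\|$ the $L^2$ norm on a slice of $M$ or of $\Gamma$. The norm $\|\cdot\|_s$ includes all space and time derivatives of order at most $s$. We assume $t_*\le1$. Constants are uniform when $\kappa$, $1/b$ and the $C^\ell$ norms of $e_a,b$ are bounded, the frame is uniformly nondegenerate, and the slices are uniformly spacelike. Here $\ell$ is a fixed large integer.

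**1.** The first estimate does not use the boundary condition. Put
$$Q(t)=\int_0^t\big(\|\psi\|^2+\|F\|^2+\|q\|^2+\|r\|^2\big)\,dt'.$$

**Lemma 3.1.** *Let flat fields $\psi,F$ satisfy the first two equations of (3.1). Then for every $\delta>0$*
$$\|F(t)\|^2\le\delta\|\psi(t)\|^2+C_\delta Q(t).$$

*Proof.* Fix $t=t_1$. Extend the frame and $b$ to $[-c,t_1+c]$ with comparable bounds, and extend $\psi,F$ by zero to $t<0$. For $t>t_1$ put $q=0$ and continue $\psi$ by solving a Cauchy problem on a slightly larger manifold. The continued $\psi$ is continuous and piecewise smooth.

*Coordinates.* Let $(\tau,y,z)$ be the point reached from $(\tau,y)\in\Gamma$ by the flow of $e_3$ in time $z\in[0,z_0]$. For small $z_0$, the hypersurface $S'_\tau=\{\tau=\text{const}\}$ is spacelike, lies in the domain of dependence of the slice $t=\tau$, and satisfies $|t-\tau|\le c/2$. The energy inequality in that domain gives
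$$\|\psi\|^2_{L^2(S'_\tau)}\le C\|\psi(\tau)\|^2+C\int_0^{t_1}\|q\|^2dt,\qquad-c/2\le\tau\le t_1. \tag{3.2}$$

Identify the fibres along the $z$-lines by parallel transport. The matrix $A=\sigma^ie_i(\tau)$ is real and positive. Since $e_3=\partial_z$, and $e_i(z)=0$ on $\Gamma$, the equations become
$$\begin{gathered}
\partial_\tau\psi+(\mathcal A-z\mathcal B(z))\psi+(\mathrm iJ_1+zA_1)\partial_z\psi=A^{-1}q,\\
b(\partial_\tau+\mathcal A)F=-J_1B+A^{-1}r .
\end{gathered}\tag{3.3}$$
Here $J_1=A^{-1}J|_{z=0}$ and $A_1$ is a smooth matrix. The operators $\mathcal A$ and $\mathcal B(z)$ are of first order on $\Sigma$, and $\mathcal A$ is real and independent of $z$.

*A commutator equation.* The principal symbol of $\mathcal A$ is $\mathrm ia(\xi)$, where $a(\xi)$ is a real $2\times2$ matrix, symmetric for the scalar product defined by $A$. For $\xi\ne0$ its eigenvalues $a_\pm$ are distinct, because $\xi-a_\pm d\tau$ are the two null covectors of $\Gamma$ over $\xi$. Its eigenprojections $\pi_\pm$ are real, orthogonal and of rank one. Since $J_1$ is real and antisymmetric for the same scalar product, $\pi_\pm J_1\pi_\pm=0$. Therefore
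$$m=\mathrm i\,\frac{\pi_+J_1\pi_--\pi_-J_1\pi_+}{a_+-a_-}\qquad\text{satisfies}\qquad[\mathrm ia,m]=-J_1.$$

Let $\Delta_\Sigma\ge0$ be a fixed connection Laplacian on $\Sigma$. For $\nu\ge\max(1,1/z_0)$ put $\Lambda=(\nu^3+\Delta_\Sigma)^{1/3}$, so that $\Lambda\ge\nu$. Let $\mathcal M_0(\tau)$ be a pseudodifferential operator of order zero, independent of $\nu$, with principal symbol $|\xi|m$. Then $\mathcal M=\mathcal M_0\Lambda^{-3/2}$ and $[\mathcal A,\mathcal M]+J_1$ both have order $-1$.

*The average.* Choose $\beta\in C_0^\infty(-1,1)$ equal to 1 near 0. Put $\beta_z=\beta(z\Lambda)$, and let primes on operator families denote $\partial_z$. Define
$$K(z)=\beta_z+\mathrm i\mathcal M\beta_z',\qquad\langle\psi\rangle=\int_0^{z_0}K(z)\psi(\tau,\cdot,z)\,dz.$$
Then $K(0)=1$ and $K(z_0)=0$. By the functional calculus [18, Ch. XII], $\beta_z$ and $z\beta'_z$ are pseudodifferential operators of order 0, while $\beta_z'$ and $z\beta_z''$ have order $2/3$. Their symbols are scalar up to terms of one order less, and all bounds are uniform in $z$.

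The spectral theorem gives $\int_0^\infty\|\Lambda^{1/2}p(z\Lambda)v\|^2dz=\|p\|^2_{L^2(0,\infty)}\|v\|^2$. By duality,
$$\Big\|\int\Lambda^{1/2}p(z\Lambda)v(z)\,dz\Big\|\le\|p\|_{L^2(0,\infty)}\Big(\int\|v(z)\|^2dz\Big)^{1/2}. \tag{3.4}$$
Since $\mathcal M\beta'_z=\mathcal M_0\Lambda^{-1}\Lambda^{1/2}\beta'(z\Lambda)$, it follows that
$$\|\langle\psi\rangle\|\le C\nu^{-1/2}\|\psi\|_{L^2(S'_\tau)},\qquad C\text{ independent of }\nu. \tag{3.5}$$

Using (3.3) and integrating by parts in $z$, we find
$$(\partial_\tau+\mathcal A)\langle\psi\rangle=\mathrm iJ_1\psi|_{z=0}+\langle A^{-1}q\rangle+\int_0^{z_0}\mathcal K(z)\psi\,dz,$$
where
$$\mathcal K=\partial_\tau K+(zKA_1)'+zK\mathcal B+[\mathcal A,K]+\mathrm iK'J_1 .$$
The last two terms equal
$$[\mathcal A,\beta_z]+\mathrm i\big([\mathcal A,\mathcal M]+J_1\big)\beta'_z+\mathrm i[\beta'_z,J_1]+\mathrm i\mathcal M[\mathcal A,\beta'_z]-\mathcal M\beta_z''J_1 .$$
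Counting orders, we see that all terms of $\mathcal K$ are bounded on $L^2(\Sigma)$ uniformly in $z$, with two exceptions:
$$\mathcal M\beta''_zJ_1=\mathcal M_0\,\Lambda^{1/2}\beta''(z\Lambda)\,J_1,\qquad z\beta_z\mathcal B=\Lambda^{1/2}(z\Lambda)\beta(z\Lambda)\cdot\Lambda^{-3/2}\mathcal B .$$
The operator $\Lambda^{-3/2}\mathcal B$ is bounded, so (3.4) applies to both. Hence $\|\int\mathcal K\psi\,dz\|\le C_\nu\|\psi\|_{L^2(S'_\tau)}$. Only finitely many derivatives of the coefficients enter these bounds.

*Conclusion.* The operator $\mathcal A$ is real, and $\operatorname{Re}(\mathrm iJ_1\psi)=-J_1B$. So the boundary value of $\psi$ cancels in the equation for $U=bF-\operatorname{Re}\langle\psi\rangle$:
$$\|(\partial_\tau+\mathcal A)U\|\le C_\nu\big(\|\psi\|_{L^2(S'_\tau)}+\|q\|_{L^2(S'_\tau)}+\|F\|+\|r\|\big).$$
The operator $A(\partial_\tau+\mathcal A)$ is symmetric hyperbolic on the closed surface $\Sigma$, and $U(-c/2)=0$. With (3.2) this gives $\|U(t_1)\|^2\le C_\nu Q(t_1)$. Now apply (3.5) and (3.2) at $\tau=t_1$ and take $\nu$ large. ∎

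**2.** We add the boundary condition.

**Lemma 3.2.** *For $0\le\varepsilon\le\varepsilon_0$ with $\varepsilon_0$ small, flat solutions of (3.1) satisfy, uniformly in $\varepsilon$,*
$$\|\psi(t)\|_1^2+\|F(t)\|_1^2\le C\int_0^t\big(\|\partial_tq\|^2+\|\partial_tr\|^2\big)dt'.$$

*Proof.* We use the volume forms of the frames $e_a$ and $e_i$. The divergence of $(\sigma^a\psi,\psi)e_a$ is bounded by $C(|\psi|^2+|q|^2)$. Its inward flux through $\Gamma$ is
$$(\mathrm iJ\psi,\psi)=-2(E,JB)=-2\kappa(F,JB)-2\varepsilon|B|^2.$$
On $\Gamma$, the divergence of $b(\sigma^iF,F)e_i$ is $-2(F,JB)$, up to an error bounded by $C(|F|^2+|r|^2)$. Integrate both identities and subtract $\kappa$ times the second from the first. This gives
$$\|\psi(t)\|^2\le C\|F(t)\|^2+CQ(t).$$
By Lemma 3.1 with small $\delta$ and Gronwall's inequality,
$$\|\psi(t)\|^2+\|F(t)\|^2\le C\int_0^t(\|q\|^2+\|r\|^2)\,dt'. \tag{3.6}$$
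The pair $(\partial_t\psi,\partial_tF)$ also solves a problem (3.1). Therefore
$$\|\partial_t\psi\|^2+\|\partial_tF\|^2\le C\int_0^t\big(\|\partial_tq\|^2+\|\partial_tr\|^2+\|\psi\|_1^2+\|F\|_1^2\big)dt'. \tag{3.7}$$

Since $e_0=\partial_t$, the spatial parts of $\mathcal L$ and $\mathcal D$ are elliptic operators of Dirac type. Freeze the first of them at a boundary point. In suitable linear coordinates the homogeneous equation is the real system
$$(\sigma^1\partial_1+\sigma^2\partial_2)E=J\partial_zB,\qquad(\sigma^1\partial_1+\sigma^2\partial_2)B=-J\partial_zE.$$
Its decaying solutions of frequency $\xi\ne0$ are proportional to $e^{\mathrm i\xi y-|\xi|z}$, and for them $E=0$ forces $B=0$. Thus prescribing $E$ satisfies the complementing condition. The elliptic estimates [19] give
$$\begin{aligned}
\|\psi\|_{H^1(S)}&\le C\big(\|\partial_t\psi\|+\|\psi\|+\|q\|+\|\kappa F+\varepsilon JB\|_{H^{1/2}(\Sigma)}\big),\\
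\|F\|_{H^1(\Sigma)}&\le C\big(\|\partial_tF\|+\|F\|+\|r\|+\|B\|_{L^2(\Sigma)}\big).
\end{aligned}$$
The term with $\varepsilon$ is absorbed when $\varepsilon_0$ is small. The last term is absorbed using $\|B\|^2_{L^2(\Sigma)}\le C\|\psi\|\,\|\psi\|_{H^1(S)}$. Since $q,r$ are flat, their norms are bounded by time integrals of $\|\partial_tq\|$ and $\|\partial_tr\|$. The claim follows from (3.6), (3.7) and Gronwall's inequality. ∎

Put $s_0=\ell+9$ and
$$a_s(t)=1+\sup_{t'\le t}\Big(\|e\|_s+\|(e|_\Gamma,b)\|_{s-1}+\|\partial_t(e|_\Gamma,b)\|_{s-1}\Big).$$
Purely spatial derivatives of order $s$ on $\Gamma$ do not occur in $a_s$.

**Lemma 3.3.** *For $\varepsilon=0$ and flat $q,r$, problem (3.1) has a unique flat solution. For $s\ge s_0$,*
$$\|\psi\|_s^2+\|F\|_s^2\le C\int_0^t\Big(\|\partial_tq\|_{s-1}^2+\|\partial_tr\|_{s-1}^2+a_s^2\big(\|\psi\|_{s-1}^2+\|F\|_{s-1}^2\big)\Big)dt', \tag{3.8}$$
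*where $C$ depends on the derivatives of the coefficients only through $a_{s-1}(t_*)$.*

*Proof.* We first prove (3.8) for flat solutions, uniformly in $\varepsilon\le\varepsilon_0$. Let $Z$ range over $\partial_t$ and a finite generating set of the vector fields on $S$ tangent to $\Sigma$. For $|\alpha|\le s-1$, the pair $(Z^\alpha\psi,Z^\alpha F)$ solves (3.1) with sources
$$Z^\alpha q+[\mathcal L,Z^\alpha]\psi,\qquad Z^\alpha r+[b\mathcal D,Z^\alpha]F.$$
The time derivative of each commutator is a sum of products of a derivative of a coefficient and a derivative of $\psi$ or $F$. Each factor has order at most $s$, and the orders add up to at most $s+1$. A coefficient differentiated $s$ times is differentiated at least once in $t$. Estimating the factor of lower order in $L^\infty$, we bound these products by
$$C(\|\psi\|_s+\|F\|_s)+Ca_s(\|\psi\|_{s-1}+\|F\|_{s-1}).$$
The boundary is non-characteristic, so the equation determines the normal derivatives:
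$$\|\psi\|_s\le C\Big(\sum_{|\alpha|\le s-1}\|Z^\alpha\psi\|_1+\|q\|_{s-1}+\|\psi\|_{s-1}\Big).$$
Lemma 3.2, flatness and Gronwall's inequality now give (3.8).

Let $\varepsilon>0$. Prescribing $E-\varepsilon JB$ is then a maximal strictly dissipative condition for $\mathcal L$. For such conditions on a non-characteristic boundary, flat data give a unique flat solution. Moreover, for every $t'$ the $H^s$ norm of its trace on $\Gamma\cap\{t\le t'\}$ is bounded by the $H^s$ norms of the data on $\{t\le t'\}$, uniformly in $t'$ [20], [21, Ch. 9].

Solve alternately this problem for $\psi$ and the Cauchy problem on $\Gamma$ for $F$. The squared $H^s(\Gamma\cap\{t'\le t\})$ norms $d_n(t)$ of successive differences of $F$ satisfy $d_{n+1}(t)\le C_{s,\varepsilon}\int_0^td_n$. So the iteration converges for every $s$ to a flat solution of (3.1). By (3.8) and Gronwall's inequality, these solutions are bounded in $C^\infty$ as $\varepsilon\to0$. A subsequence converges to a solution with $\varepsilon=0$. Uniqueness follows from (3.6). ∎

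From now on $O(u_1,u_2,\dots)$ denotes a linear combination of the components of $u_1,u_2,\dots$ with smooth coefficients.

**Lemma 3.4.** *Let $\psi,u$ on $M$ and $F,p$ on $\Gamma$ be flat. Suppose that (3.1) holds with $\varepsilon=0$, that $q$ and $\partial_tu$ are $O(\psi,u)$, and that $r$ and $\partial_tp$ are $O(F,p,u)$. Then all four fields vanish.*

*Proof.* Put $y(t)=\sup_{t'\le t}(\|\psi\|_1+\|F\|_1)$. By the ordinary differential equations and the trace theorem, $Cy$ bounds the $L^2$ norms of $u,\partial_tu$ on $S$ and on $\Sigma$, and those of $p,\partial_tp$. Hence $\|\partial_tq\|+\|\partial_tr\|\le Cy$. Lemma 3.2 gives $y^2\le C\int_0^ty^2$, so $y=0$. ∎

## 4. The reduced system and its constraints

**1.** We solve (2.8) by iteration.

*Proof of Lemma 2.2.* Let $\psi^0,F^0$ be Borel sums of the given series. Using the same cutoff functions for both, we have $\operatorname{Re}\psi^0=\kappa F^0$ on $\Gamma$. Suppose that $\psi^n-\psi^0$ and $F^n-F^0$ are flat. Insert $\psi^n,F^n$ in the two ordinary differential equations of (2.8), and solve these with the given initial values. We obtain connection coefficients $u^n$ and a column $\Phi^n$, which have the given Taylor series.

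For any $W$ one has $\mathcal WI=0$. So the one-form $DI$ of the connection $u^n$ satisfies $\iota DI=0$ and $\iota D(DI)=(\iota\mathcal W)I=0$. This is a homogeneous linear equation in $t$ with zero initial value. Hence
$$DI=0 \tag{4.1}$$
for every iterate. In particular $\theta^3=d\Theta$ along $\Gamma$. The frame $e^n$ is therefore regular, and $\phi^n>0$, on a time interval controlled by the sup norms of $\psi^n$ and $F^n$.

Multiply the equation for $F$ in (2.8) by $-J$. The remaining equations of (2.8) then have the form (3.1) with $\varepsilon=0$ and $b=c_1\phi$. The source $q$ is a smooth function of $(u,\psi)$, and $r$ is a smooth function of $(u,\Phi,F)$. Evaluate $e,b,q,r$ at the $n$-th iterate, and define $\psi^{n+1},F^{n+1}$ by the resulting linear problem. The sources for $(\psi^{n+1}-\psi^0,F^{n+1}-F^0)$ are flat, so Lemma 3.3 applies.

Put $y^n_s(t)=\sup_{t'\le t}(\|\psi^n-\psi^0\|_s+\|F^n-F^0\|_s)$. The ordinary differential equations bound $\|u^n\|_s$ and $\|\Phi^n\|_s$ by $C(1+y^n_s)$. Restricted to $\Gamma$, and combined with the trace theorem for $\psi^n$, they give the same bound for $\|u^n|_\Gamma\|_{s-1}$ and $\|\partial_tu^n|_\Gamma\|_{s-1}$. For $s\ge s_0$ the constant depends only on $s$ and $y^n_{s-1}(t_*)$, since at most one factor in each product has order above $(s+1)/2$. Thus $a_s$ and the source terms in (3.8) are at most $C(1+y_s^n)$, and
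$$y^{n+1}_s(t)^2\le C\int_0^t(1+y_s^n)^2(1+y_{s-1}^{n+1})^2dt'. \tag{4.2}$$

Take $s=s_0$. For $t_*$ small and independent of $n$, the bound $y^n_{s_0}(t_*)\le1$ implies $y^{n+1}_{s_0}(t_*)\le1$. Keep this $t_*$. If $y^n_{s-1}(t_*)$ is bounded in $n$, then (4.2) gives $1+y^n_s(t)^2\le e^{C_st}$ by induction on $n$. So the iterates are bounded in $C^\infty$.

Let $d_n(t)$ be the supremum over $[0,t]$ of $\|\psi^{n+1}-\psi^n\|_1+\|F^{n+1}-F^n\|_1$. Subtract successive equations and argue as in Lemma 3.4. This gives $d_n^2\le C\int_0^td_{n-1}^2$. The iterates therefore converge, and by interpolation they converge in $C^\infty$ to a solution of (2.8). The limit satisfies (4.1).

Finally, (2.8) determines all time derivatives at $t=0$ from the initial values. The difference of two solutions with the same initial values is thus flat, and it vanishes by Lemma 3.4. ∎

**2.** To propagate the constraints we need two algebraic facts.

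**Lemma 4.1.** *Let $DI=0$, and put $Z_{ab}=\frac12\nabla W_{abcd}\wedge\theta^c\wedge\theta^d$. Then*
$$D\mathcal W=(0,\ \Theta Z_{ab},\ 0,\ -Z_{ab}\Theta^b)+O(\Omega^a).$$

*Proof.* By (2.1), the covariant differential of a form $(0,\alpha_{ab},0,\beta_a)$ is
$$\big(-\theta^b\wedge\alpha^a{}_b,\ \ \nabla\alpha_{ab}+\theta_b\wedge\beta_a-\theta_a\wedge\beta_b,\ \ -\theta^a\wedge\beta_a,\ \ \nabla\beta_a-L^b\wedge\alpha_{ab}\big).$$
Substitute $\mathcal W$, and use $\nabla\Theta=\Theta_a\theta^a$ and $\nabla\Theta_a=-\Theta L_a-\Theta^-\theta_a$. The terms with $L$ cancel. The other terms not displayed in the lemma vanish because
$$\theta^b\wedge W_{ab}=0,\qquad\theta_a\wedge W_{bc}+\theta_b\wedge W_{ca}+\theta_c\wedge W_{ab}=0.$$
The second identity holds since, in dimension four, its components are traces of $W$. ∎

The tensors $Z_{ab}$, $\nabla^aW_{abcd}$ and $\sigma^a\nabla_a\Psi$ represent the same irreducible part of $\nabla W$. They are linear functions of one another [17].

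**Lemma 4.2.** *Shifts do not change $\sigma^a\nabla_a\Psi$. For a field $X\in\mathbb S\otimes\mathbb S^3$ of weight $-3$ on $\Gamma$,*
$$\operatorname{tr}\hat\eth X=\operatorname{tr}\eth X+O(\operatorname{tr}X).$$

*Proof.* For fields of weight $n$, (2.2) changes $\nabla^aW_{abcd}$ by $(3+n)\Upsilon^aW_{abcd}$. On $\Gamma$ it changes the divergence of a symmetric trace-free $P_{ij}$ by $(3+n)\Upsilon^iP_{ij}$. Both changes vanish for $n=-3$. ∎

**3.** We now show that the constraints satisfy a problem of the form (3.1).

*Proof of Lemma 2.3.* Put $\bar\sigma^a=(1,-\sigma^1,-\sigma^2,-\sigma^3)$. On $M$ define
$$\Delta=\mathcal R-\mathcal W,\qquad\chi=\operatorname{tr}\psi,\qquad\Xi=\bar\sigma^aJ\otimes\nabla_a\chi .$$
On $\Gamma$ define
$$N=D\Phi-\Pi,\qquad w=\operatorname{tr}F,\qquad x=\operatorname{tr}\eth F,\qquad G=\gamma^i\otimes\nabla_iw+1\otimes x .$$
All these fields are flat, because the Taylor series satisfy the full equations. Each of the sets $\{\bar\sigma^aJ\}$ and $\{1,\gamma^i\}$ is a basis of the $2\times2$ matrices. Hence $\nabla\chi=O(\Xi)$, and $\nabla w$ and $x$ are $O(G)$. We already have (4.1) and $|I|^2=1$. Also $|\Phi|^2=-\lambda$, because $\Pi$ is orthogonal to $\Phi$.

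*Equations in $M$.* Since $\sigma^a\nabla_a\psi=0$, we have $\sigma^a\nabla_a\Psi=O(\Xi)$. The identity $D\mathcal R=0$ and Lemma 4.1 give $D\Delta=O(\Xi,\Delta)$. As $\iota\Delta=0$, we obtain
$$\partial_t\Delta=O(\Xi,\Delta),\qquad\partial_t\chi=O(\Xi,\chi). \tag{4.3}$$

Next we claim that $\operatorname{tr}\bar\sigma^a\nabla_a(\sigma^b\nabla_b\Psi)=O(\Delta)$. At a given point make a shift with $\Upsilon=0$ and $d\Upsilon_a=L_a$ there. By Lemma 4.2 the expression is unchanged at that point, and so is $\Delta$. We may therefore assume that $L=0$ at the point.

We have $\bar\sigma^a\sigma^b+\bar\sigma^b\sigma^a=-2\eta^{ab}$ and $\operatorname{tr}\nabla^a\nabla_a\Psi=0$, so only $[\nabla_a,\nabla_b]\Psi$ contributes. Modulo $\Delta$, the torsion and $df$ vanish at the point, and the curvature of $\omega$ is $\Theta W$. What remains is $\Theta$ times a Lorentz-equivariant quadratic map $\mathbb S^4\to\mathbb S^2$. Such a map is zero, because $\mathbb S^2$ does not occur in
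$$\operatorname{Sym}^2\mathbb S^4=\mathbb S^8\oplus\mathbb S^4\oplus\mathbb S^0, \tag{4.4}$$
in its conjugate, or in $\mathbb S^4\otimes\bar{\mathbb S}^4$. This proves the claim.

Applying $\operatorname{tr}\bar\sigma^a\nabla_a$ to $\sigma^b\nabla_b\psi=0$ now gives $\nabla^a\nabla_a\chi=O(\Xi,\chi,\Delta)$. Hence
$$\mathcal L\Xi=O(\Xi,\chi,\Delta). \tag{4.5}$$

*The boundary condition.* On $\Gamma$ the equation for $\psi$ reads $\mathrm i\nabla_3\psi=\eth\psi$. Moreover $\bar\sigma^iJ=\gamma^i$ and $\bar\sigma^3J=\mathrm i$. Thus
$$\Xi=\gamma^i\otimes\nabla_i\operatorname{tr}\psi+1\otimes\operatorname{tr}\eth\psi\quad\text{on }\Gamma.$$
The operator on the right is real, since $\omega_{i3}$ pulls back to zero. Therefore
$$\operatorname{Re}\Xi=\kappa G,\qquad\operatorname{Im}\Xi=\gamma^i\otimes\nabla_i\operatorname{tr}B+1\otimes\operatorname{tr}\eth B. \tag{4.6}$$

*Equations on $\Gamma$.* Write $\equiv$ for equality modulo $O(G,w,N,\Delta)$. By (2.8), $B=b\hat\eth F-c_2F$ with $b=c_1\phi$. Lemma 4.2 gives $\operatorname{tr}B=bx+O(w)$. Consequently
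$$\operatorname{tr}B\equiv0,\qquad\nabla_i\operatorname{tr}B\equiv b\nabla_ix.$$
Since $\hat\nabla\phi=N^+$, the same lemma gives
$$\operatorname{tr}\eth B\equiv\operatorname{tr}\hat\eth B\equiv b\operatorname{tr}\hat\eth^2F.$$
In the $h$-gauge we have
$$f\equiv0,\qquad L_i\equiv\tfrac\lambda2\theta_i+P_{ij}\theta^j,\qquad\Omega^i\equiv0,\qquad\Omega_{ij}\equiv0,\qquad df\equiv\theta^i\wedge L_i\equiv0. \tag{4.7}$$
So, in this gauge, the commutator term in $\operatorname{tr}\hat\eth^2F$ is congruent to an $SL(2,\mathbb R)$-equivariant polynomial in $P$ of degree at most two, with values in $\mathbb S^2$. It vanishes by Schur's lemma and (4.4). Hence $\operatorname{tr}\eth B\equiv b\nabla^i\nabla_iw$. On the other hand,
$$\eth G\equiv1\otimes\nabla^i\nabla_iw+\gamma^i\otimes\nabla_ix .$$
Comparison with (4.6) gives $b\,\eth G\equiv\operatorname{Im}\Xi$, that is,
$$b\,\mathcal DG+J\operatorname{Im}\Xi=O(G,w,N,\Delta). \tag{4.8}$$

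It remains to compute $DN=\mathcal R\Phi-D\Pi$. In the $h$-gauge, (4.7) and the symmetry of $P$ give
$$\mathcal R\Phi\equiv(0,-W_{i3},0),\qquad D\Pi\equiv(0,\nabla P_{ij}\wedge\theta^j,0).$$
Thus $DN$ is congruent to a linear function of the left side of (2.6), or equivalently of (2.7). By (2.8), the left side of (2.7) is $O(w,\nabla w,\operatorname{tr}B)\equiv0$. As $\iota N=0$, we obtain
$$\partial_tN=O(G,w,N,\Delta),\qquad\partial_tw=O(G,w). \tag{4.9}$$

Equations (4.3), (4.5), (4.6), (4.8) and (4.9) are the hypotheses of Lemma 3.4 for the pair $(\Xi,G)$, with $u=(\Delta,\chi)$ and $p=(N,w)$. All these fields therefore vanish. ∎

## 5. The gauge and the proofs of the theorems

*Proof of Lemma 2.1.* The following is the conformal Gauss construction of [5]. The forms in (2.1) are pull-backs of a coframe on the principal $\mathcal G$-bundle of the conformal structure, and the components of $I$ are functions on this bundle. Let $V$ be the vector field on which $\theta^0$ equals 1 and the other forms vanish. It is invariant under rotations of $e_1,e_2,e_3$. From $DI=0$,
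$$V\Theta=\Theta_0,\qquad V\Theta_0=\Theta^-,\qquad V\Theta^-=0,$$
and $V$ annihilates the other components of $I$.

On the set $\{\Theta=\Theta_0=\Theta^-=0\}$, the differentials of these three functions are $\Theta_a\theta^a$, $-\omega_0{}^a\Theta_a$ and $\Theta_aL^a$. They are independent, because $\Theta^a\Theta_a=1$ there. So this set is a submanifold lying over $\Gamma$, and $V$ is tangent to it.

Choose a gauge along $S$, with $e_0$ future directed, such that $I=(0,\delta^3_a,0)$ on $\Sigma$. For this take $e_3$ to be the inward normal of $\Gamma$, and remove $\Theta^-$ by a shift. Transport the gauge by the flow of $V$. The curves starting over $\Sigma$ stay over $\Gamma$. Hence the projected flow identifies $[0,t_*]\times S$ with a neighbourhood of $S$, and the transported gauge is a Gauss gauge.

Equations (2.3), (2.5), (2.7) and $\operatorname{Re}\Psi=\kappa P$ hold by Section 2.2. Lemma 4.1 and $D\mathcal R=0$ give $Z_{ab}=0$ off $\Gamma$, and hence everywhere. So (2.8) holds.

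For a formal solution, extend $g$ and $\Theta$ across $\Gamma$ and make the same construction. Each identity then holds up to a flat error. In particular the Weyl tensor is $\Theta W$ plus a flat term, and the curves starting on $\Sigma$ stay in $\Gamma$ to infinite order. Taylor expansion in $t$ gives the required series.

Now let two solutions have the same data. Over $S\setminus\Sigma$ take the gauge with $I=(1,0,\frac12)$ and $e_0$ normal to $S$. In it the pull-back of the connection to $S$ is determined by $(\gamma,k)$. Consequently, in any gauges smooth up to $\Sigma$, the two pulled-back connections $u_1,u_2$ and the two columns $I$ are related over $S\setminus\Sigma$ by a gauge transformation $p$.

The equation $dp=pu_1-u_2p$ has coefficients smooth up to $\Sigma$. Integrating it along curves transversal to $\Sigma$, we see that $p$ extends smoothly to $S$, with values in the closed group $\mathcal G$. Use $p$ to carry the gauge chosen for the first solution to the second. Then the connection coefficients and $I$ agree at $t=0$.

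The pulled-back curvature determines $\Theta W_{ab}|_{TS}$, and hence $W$ on $S$. The metric $h_\Sigma$ determines $\phi$ on $\Sigma$, and the first component of (2.5) then determines the part of $\phi_i$ tangent to $\Sigma$. By (2.2), $H$ is an affine function of the normal part of $\phi_i$ with nonzero slope, so this part is also determined. The relation $|\Phi|^2=-\lambda$ gives $\phi^-$. Finally, (2.5) gives $P_{ij}\theta^j|_{T\Sigma}$, which determines the symmetric trace-free tensor $P$. ∎

*Proof of Theorem 1.* Apply Lemmas 2.1–2.3 to a formal solution inducing the data. We obtain a smooth solution of (2.3) and (2.5) with $\operatorname{Re}\Psi=\kappa P$. The function $\Theta$ vanishes on $\Gamma$, has $d\Theta=\theta^3$ there, and is positive on $S\setminus\Sigma$. For small $t_*$ it is therefore positive on $M\setminus\Gamma$. By Section 2.2, the metrics $g=\eta_{ab}\theta^a\theta^b$ and $h=\phi^{-2}g|_\Gamma$ form with $\Theta$ a solution. Up to a diffeomorphism fixing $S$, the Taylor series of $\tilde g$ and $h$ are those of the formal solution. So the initial data are the given ones. ∎

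*Proof of Theorem 2.* By Lemma 2.1, the two solutions give solutions of the same system (2.8) with the same initial values. By Lemma 2.2 these coincide for small $t$. ∎

*Proof of Theorem 3.* The gauges along $S$ can be chosen convergent, with fixed transition functions. Every coefficient of the series in Lemma 2.1 then converges in $C^\infty$. Form the Borel sums with cutoff functions independent of $n$; they converge as well. The time $t_*$ and the bounds obtained from (4.2) are now uniform for large $n$. Every subsequence of the solutions of (2.8) thus has a subsequence converging in $C^\infty$. Its limit solves the limiting problem, which has only one solution. Hence the whole sequence converges. ∎

*Proof of the Corollary.* For the Schwarzschild–anti-de Sitter metric take, as in [10], $h=a^2(-dt^2+g_{S^2})$ with $a$ depending on time. Then $C(h)=0$, and in an $h$-orthonormal frame $T=ma^{-3}\operatorname{diag}(2,1,1)$. Let dots denote derivatives in the proper time of $h$. Condition (1.3) reduces to the stated relation together with
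$$\ddot a=\lambda a-\frac m{\kappa a^2},$$
and this equation preserves the relation. We thus have an exact solution near $\Sigma$.

Extend its lapse to a positive function on $S\setminus\Sigma$, and take zero shift. The Einstein evolution equations determine a formal power series in $t$, which agrees with the exact solution near $\Sigma$. By the Bianchi identity it satisfies the constraints to all orders. Hence the data are admissible, and Theorems 1 and 2 apply. ∎
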